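\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\title[Comultiplicativity of the contact invariant]{A short proof that the
Ozsv{\'a}th-Szab{\'o} contact invariant is comultiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cf{\widehat{CF}}
\newcommand\hf{\widehat{HF}}
\newcommand\ZZ{\mathbb{Z}_2}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\xg{\mathbf{x}_g}
\newcommand\xh{\mathbf{x}_h}
\newcommand\xhg{\mathbf{x}_{hg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
Let $Y_g$, $Y_h$ and $Y_{hg}$ be the three-manifolds given by open books with a
common page and monodromies $g$, $h$ and $hg$. Baldwin proved that a
comultiplication $\hf(-Y_{hg})\to\hf(-Y_g)\otimes\hf(-Y_h)$ carries the contact
invariant to the tensor product of the contact invariants. We deduce this theorem
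from a single observation: along a certain arc, the coefficient of the boundary of
a domain starts non-negative, ends non-positive, and never decreases. The proof has
no corner equations and no cases, and admissibility of the diagram is a formal
consequence.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv{\'a}th and Szab{\'o} \cite{OS05} associate to a closed contact three-manifold
$(Y,\xi)$ a class $c(\xi)\in\hf(-Y)$, which vanishes when $\xi$ is overtwisted and
is non-zero when $\xi$ is Stein fillable. Their construction starts from an open
book supporting $\xi$ in the sense of Giroux \cite{Gir}, so it is natural to ask how
the class responds to operations on open books.

Throughout, $S$ is a compact, connected, oriented surface with non-empty boundary,
and $g$ and $h$ are diffeomorphisms of $S$ fixing $\partial S$ pointwise. We write
$Y_g$ for the manifold with open book $(S,g)$ and $c(S,g)$ for its contact
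invariant. Floer homology has coefficients in $\ZZ$. Ozsv{\'a}th and Szab{\'o} showed
that non-vanishing of $c(S,g)$ survives composition with a right-handed Dehn twist,
and Baldwin extended this as follows \cite[Theorem 1.2]{Bal08}.

\begin{thm}[Baldwin]\label{thm:monoid}
If neither $c(S,g)$ nor $c(S,h)$ vanishes, then $c(S,hg)$ does not vanish.
\end{thm}

The three open books fit into one Heegaard triple-diagram, which we recall in
Section \ref{sec:nat}. The dual of its triangle map is a comultiplication
\[
\tilde\mu:\hf(-Y_{hg})\longrightarrow\hf(-Y_g)\otimes\hf(-Y_h),
\]
and Baldwin's main result is the following \cite[Theorem 1.4]{Bal08}.

\begin{thm}[Baldwin]\label{thm:main}
For all $S$, $g$ and $h$, we have $\tilde\mu(c(S,hg))=c(S,g)\otimes c(S,h)$.
\end{thm}

Theorem \ref{thm:monoid} follows, because a tensor product of non-zero vectors is
non-zero. Our purpose is to give a simpler proof of Theorem \ref{thm:main}, for the
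same map $\tilde\mu$.

We know of two earlier approaches. The original one \cite[Section 3]{Bal08} assigns
unknown multiplicities to six regions of the diagram and makes two separate
computations. The first establishes admissibility. The second writes an equation at
each of three crossings, and branches on whether a crossing is a corner and on the
sign of that corner. This scheme has been reused for capping off
\cite[Section 2]{Bal13} and for transverse braids \cite[Section 3]{TN}. In the other
approach, Baldwin \cite{Bal12} and Baker, Etnyre and Van Horn-Morris \cite{BEV}
construct Stein cobordisms to $Y_{hg}$ from $Y_g\# Y_h$ and $Y_g\sqcup Y_h$,
respectively. This yields a map with the stated property, and results on fillability
besides. However, it needs convex surface theory or cabling, together with the
naturality of $c(\xi)$ under Stein cobordisms (see \cite{HT}).

We keep Baldwin's diagram and his goal of showing that only the obvious small
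triangles contribute. Both of his computations are replaced by one monotonicity
argument, the proof of Lemma \ref{lem:T}. The idea that a basepoint beside a curve
restricts the direction in which a boundary can run along that curve is due to Honda,
Kazez and Mati{\'c}, who use it to show that their contact generator is a cycle
\cite[Section 3.1]{HKM}. What we add is that this restriction, imposed at the two
ends of one arc, removes the whole arc from the boundary, and that admissibility
then follows from the uniqueness of the triangle. Baldwin goes on to extend his
theorem to $HF^+$ \cite[Section 4]{Bal08}; we do not revisit that extension.

\section{The contact class in a Heegaard diagram}\label{sec:heegaard}

A \emph{basis} for $S$ is a collection of disjoint properly embedded arcs
$a_1,\dots,a_n$ which cut $S$ into a disk. (If $S$ is a disk then $n=0$, each complex
below has one generator, and Theorem \ref{thm:main} is trivial.) A \emph{push-off} of
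$a_i$ is an arc $b_i$ which crosses $a_i$ once, positively, and is obtained from it by
a small isotopy advancing both endpoints along the oriented boundary of $S$.

Let $\Sigma=S_{1/2}\cup -S_0$ be the union of two copies of $S$ along their boundary.
For arcs $e,e'\subset S$ with the same endpoints, let $(e,e')$ be the closed curve in
$\Sigma$ made of $e\subset S_{1/2}$ and $e'\subset S_0$. The curves
\[
\alpha_i=(a_i,a_i),\qquad \beta_i=(b_i,g(b_i)),
\]
with a basepoint $z\in S_{1/2}$ outside the thin strips between the $a_i$ and the
$b_i$, form a pointed Heegaard diagram for $Y_g$. The $n$ crossings $a_i\cap b_i$ in
$S_{1/2}$ form a generator $\xg$. We regard $\cf(-Y_g)$ as the dual of
$\cf(Y_g)=\cf(\Sigma,\alpha,\beta,z)$, with the dual basis. We use the following
description of the contact invariant \cite[Theorem 3.1]{HKM}.

\begin{thm}[Honda-Kazez-Mati{\'c}]\label{thm:HKM}
For every basis of $S$, the generator $\xg$ is a cycle in $\cf(-Y_g)$ and represents
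$c(S,g)$.
\end{thm}

\section{Naturality of the contact class}\label{sec:nat}

We first describe Baldwin's triple-diagram in coordinates. Choose disjoint rectangular
neighborhoods of the arcs $a_i$. Identify each with $[-2,2]\times[-3,3]$, preserving
orientation, so that it meets $\partial S$ in its two vertical sides, and take
\[
a_i=\{y=-x\},\qquad b_i=\{y=1\},\qquad c_i=\{y=x\}.
\]
Each of these arcs is a push-off of those before it. Set
\[
\alpha_i=(a_i,a_i),\qquad \beta_i=(b_i,g(b_i)),\qquad \gamma_i=(c_i,hg(c_i)),
\]
perturbing $g$ and $h$ rel boundary so that the curves are in general position. Place
$z\in S_{1/2}$ outside the rectangles. The complement of the rectangles is connected,
so in each rectangle of $S_{1/2}$ the part above all three arcs and the part below all
three arcs belong to the region containing $z$. See Figure \ref{fig:strip}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.7cm,y=0.7cm]
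\fill[gray!25] (0,0)--(1,1)--(-1,1)--cycle;
\draw[dashed] (-2,3)--(2,3) (-2,-3)--(2,-3);
\draw (-2,-3)--(-2,3) (2,-3)--(2,3);
\draw[red,thick] (-2,2)--(2,-2) node[right]{$a_i$};
\draw[blue,thick] (-2,1)--(2,1) node[right]{$b_i$};
\draw[green!50!black,thick] (-2,-2)--(2,2) node[right]{$c_i$};
\draw[red,very thick,->] (0,0)--(1.2,-1.2);
\draw[red,very thick,->] (-2,2)--(-1.45,1.45);
\fill (-1,1) circle (1.7pt) node[below left]{$p_i$};
\fill (1,1) circle (1.7pt) node[below right]{$q_i$};
\fill (0,0) circle (1.7pt) node[below=2pt]{$r_i$};
\node at (0,0.58) {$T_i$};
\node at (0,2.1) {$z$};
\node at (0,-2) {$z$};
\end{tikzpicture}
\caption{One rectangle in $S_{1/2}$. The arrows mark the beginning and the end of
the long way around $\alpha_i$ from $r_i$ to $p_i$.}
\label{fig:strip}
\end{figure}

The pairs $(\alpha,\beta)$ and $(\alpha,\gamma)$ are the diagrams of Section
\ref{sec:heegaard} for $g$ and $hg$. The pair $(\beta,\gamma)$ becomes the diagram
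for $h$, with basis $\{g(b_i)\}$, when we apply $g$ to $S_{1/2}$ and the identity to
$S_0$. The contact generators $\xg$, $\xh$ and $\xhg$ consist, respectively, of the
points
\[
p_i=(-1,1),\qquad q_i=(1,1),\qquad r_i=(0,0)
\]
in $S_{1/2}$. These are the vertices of the triangle $T_i=\{|x|\le y\le 1\}$. Put
$T=T_1+\dots+T_n$.

A \emph{domain} $D$ is an integer combination of the regions into which the curves cut
$\Sigma$. Write $n_z(D)$ for its multiplicity at $z$, and write
$\partial D=\partial_\alpha D+\partial_\beta D+\partial_\gamma D$ according to the
curves on which the edges lie. Let $\bu$, $\bv$, $\bw$ be generators for
$(\alpha,\beta)$, $(\beta,\gamma)$, $(\alpha,\gamma)$, viewed as $0$-chains. We say
that $D$ \emph{connects} $(\bu,\bv,\bw)$ if
\[
\partial(\partial_\alpha D)=\bw-\bu,\qquad
\partial(\partial_\gamma D)=\bv-\bw,\qquad
\partial(\partial_\beta D)=\bu-\bv.
\]
For example, $T$ connects $(\xg,\xh,\xhg)$. A domain $P$ is \emph{triply-periodic} if
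$n_z(P)=0$ and $\partial_\alpha P$, $\partial_\beta P$, $\partial_\gamma P$ are
cycles. The diagram is \emph{weakly admissible} if no non-zero triply-periodic domain
has all its multiplicities non-negative. We use three standard facts, valid in any
triple-diagram \cite[Sections 8 and 9]{OS04}.

\begin{enumerate}
\item If the diagram is weakly admissible, there is a chain map
\[
m:\cf(\Sigma,\alpha,\beta,z)\otimes\cf(\Sigma,\beta,\gamma,z)
\longrightarrow\cf(\Sigma,\alpha,\gamma,z)
\]
in which the coefficient of $\bw$ in $m(\bu\otimes\bv)$ counts the holomorphic
triangles of index zero with vertices $\bu,\bv,\bw$ and with $n_z=0$.
\item The domain of a holomorphic triangle with these vertices is non-negative and
connects $(\bu,\bv,\bw)$.
\item If a domain connecting $(\bu,\bv,\bw)$ is a sum of $n$ disjoint embedded
triangles with convex corners, then it has index zero and its holomorphic
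representatives count to $1$. (This is the Riemann mapping theorem, applied to each
triangle.)
\end{enumerate}
The dual of $m$ is a chain map $\mu:\cf(-Y_{hg})\to\cf(-Y_g)\otimes\cf(-Y_h)$, and
$\tilde\mu$ is by definition the map it induces on homology.

\subsection{Uniqueness of the small triangles}

\begin{lem}\label{lem:T}
Let $D$ be a non-negative domain with $n_z(D)=0$ which connects $(\bu,\bv,\xhg)$ for
some $\bu$ and $\bv$. Then $D=T$, and hence $\bu=\xg$ and $\bv=\xh$.
\end{lem}

\begin{proof}
Travel along $\alpha_i$ from $r_i$ to $p_i$ the long way, avoiding the side of $T_i$.
The coefficient of $\partial D$ on each edge we traverse is the multiplicity of $D$
on our left minus the multiplicity on our right. We set out with the region of $z$ on
our right, so the first coefficient is $\ge 0$. We arrive with the region of $z$ on
our left, so the last coefficient is $\le 0$. In between the coefficient never
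decreases: since $\partial(\partial_\alpha D)=\xhg-\bu$, it rises by one if we pass a
point of $\bu$ and is otherwise constant. It is therefore zero all the way. So the
part of $\partial D$ on $\alpha_i$ is a multiple of the side from $p_i$ to $r_i$. The
multiple is one, because $r_i$ has coefficient one in $\xhg-\bu$. Thus
$\partial_\alpha D=\partial_\alpha T$.

The long way around $\gamma_i$ from $r_i$ to $q_i$ is the mirror image: it begins with
$z$ on the left and ends with $z$ on the right. As
$\partial(-\partial_\gamma D)=\xhg-\bv$, the same argument applied to $-\partial D$
gives $\partial_\gamma D=\partial_\gamma T$.

The boundary of $D-T$ now lies on the $\beta$ curves. Their complement in $\Sigma$ is
connected, so $D-T$ has the same multiplicity everywhere, namely $n_z(D-T)=0$.
\end{proof}

\subsection{Weak admissibility}

If $P$ is a non-negative triply-periodic domain, then $T+P$ satisfies the hypotheses
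of Lemma \ref{lem:T}, so $P=0$. The diagram is thus weakly admissible, and $\mu$ is
defined. \qed

\subsection{End of the proof of Theorem \ref{thm:main}}

By fact (2) and Lemma \ref{lem:T}, every holomorphic triangle counted in $\mu(\xhg)$
has domain $T$ and vertices $\xg,\xh,\xhg$. By fact (3), these triangles count to $1$.
Hence
\[
\mu(\xhg)=\xg\otimes\xh,
\]
and Theorem \ref{thm:HKM} turns this into
$\tilde\mu(c(S,hg))=c(S,g)\otimes c(S,h)$. \qed

\end{document}
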